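\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Maass lift of $\Theta^3$]{The Maass Lift of $\Theta^3$ by Counting Square Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades and Waldherr found a harmonic weak Maass form $F_\Theta$ with shadow $\Theta^3$ whose coefficients involve class numbers of real and imaginary quadratic fields. We give a short proof of their theorem. The form arises from a sum over all nonzero points of $\Z^2$, and its coefficients are found by counting the solutions of $b^2\equiv n \pmod c$. No Gauss or Kloosterman sum has to be evaluated. We also correct the coefficients indexed by even squares.
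\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

Since the thesis of Zwegers \cite{Zw}, Ramanujan's mock theta functions have been understood as holomorphic parts of harmonic weak Maass forms. Any such holomorphic part is called a \emph{mock modular form}. A differential operator sends the Maass form to an ordinary modular form, called the \emph{shadow}. Bruinier and Funke \cite{BF} proved that every holomorphic modular form is a shadow, but their argument gives no formula for a preimage.

Write $\tau=x+iy\in\HH$, $e(z):=e^{2\pi iz}$, $q:=e(\tau)$, and
$$\Theta(\tau):=\sum_{m\in\Z}q^{m^2}.$$
Rhoades and Waldherr \cite{RW} obtained an explicit preimage of $\Theta^3$ from a Poincar\'e series with the theta multiplier and its Kloosterman zeta-function. Bhand, Shankhadhar, and Singh \cite{BSS} later gave a second proof, which takes the values of that zeta-function from \cite{RW}. Here we derive the theorem from Poisson summation, a count of square roots modulo prime powers, and textbook facts about $\Theta$ and $\Gamma_0(4)$.

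To state it, write each integer $n\neq0$ in the form
\begin{equation}\label{eqn:Df}
4n=Df^2,\qquad f=2^kw>0,\qquad w\text{ odd},
\end{equation}
where $D$ is the discriminant of $\Q(\sqrt n)$, so that $D=1$ when $n$ is a square. Let $\psi_n:=\left(\frac{D}{\cdot}\right)$. For a character $\psi$ we use the multiplicative function
$$T_1^{\psi}(w):=\sum_{b\mid w}\mu(b)\psi(b)\sigma_1(w/b),$$
where $\mu$ is the M\"obius function and $\sigma_1$ is the sum of divisors. Now set
\begin{equation}\label{eqn:a}
a(n):=-\frac{12}{\pi}\cdot
\begin{cases}
\frac12\log 2&\text{if }n=0,\\[.5ex]
(1-2^{-k})\log 2&\text{if $n$ is a positive square},\\[.5ex]
(1-\psi_n(2))\,L(1,\psi_n)\,T_1^{\psi_n}(w)/f&\text{otherwise}.
\end{cases}
\end{equation}
With $\Gamma(\frac12;X):=\int_X^\infty e^{-t}t^{-\frac12}\,dt$, define
\begin{align*}
F_\Theta^+(\tau)&:=\sum_{n=0}^\infty a(n)q^n,\\
F_\Theta(\tau)&:=F_\Theta^+(\tau)+2y^{\frac12}+\frac1{\sqrt\pi}\sum_{n=1}^\infty a(-n)\,\Gamma(\tfrac12;4\pi ny)\,q^{-n}.
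\end{align*}
For $D>1$, Dirichlet's formula $L(1,\psi_n)=2h(D)\log(\epsilon_D)/\sqrt D$ expresses $a(n)$ through the class number and the fundamental unit of $\Q(\sqrt n)$.

\begin{theorem}[Rhoades--Waldherr]\label{thm:main}
The function $F_\Theta$ is a harmonic weak Maass form of weight $\frac12$ on $\Gamma_0(4)$, and $F_\Theta^+$ is a mock modular form with shadow $\Theta^3$. Moreover, $F_\Theta$ is a Hecke eigenform: for every odd prime $p$,
$$F_\Theta|T(p^2)=\left(1+\tfrac1p\right)F_\Theta.$$
\end{theorem}

\begin{remark}
In the notation of \cite{RW} we have $a(n)=\pi e^{-\pi i/4}\,\overline{Z_{-n}}$. The factor called $c_{-n}$ there equals $2^{1-k}(1-\psi_n(2))$, since $k=\psi_n(2)=0$ for $n\equiv2,3\pmod4$, and their $Q$ is $k-1$ otherwise.

The definition of $Z_n$ in the arXiv version of \cite{RW} needs two corrections, which are built into \eqref{eqn:a}. First, the condition ``$n$ is a square'' should read ``$-n$ is a square'', as it does in their Section 3.1. Second, the value given there for $a(m^2)$ is $-\frac6\pi\log2$ for all $m>0$, which agrees with \eqref{eqn:a} only for odd $m$. The slip is in the simplification of $R_n(s)$ after their Theorem 3.1. The correction is forced. If both versions were modular, then their difference would be a nonzero holomorphic form of weight $\frac12$ with constant term $0$, contrary to \eqref{eqn:dim} below.
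\end{remark}

Section \ref{sec:lattice} introduces the lattice sum and deduces Theorem \ref{thm:main} from one statement about Dirichlet series. That statement is proved in Section \ref{sec:L}. Section \ref{sec:other} compares the argument with earlier ones and credits the ideas that it borrows.

\section{A lattice sum representation for $F_\Theta$}\label{sec:lattice}

We first fix definitions and list the standard facts that we use. Square roots are principal. The function $\Theta$ has no zeros on $\HH$, and it is fixed by the involution
$$(G|W)(\tau):=(-2i\tau)^{-\frac12}\,G(W\tau),\qquad W\tau:=-\frac1{4\tau}.$$
A function $G$ has \emph{weight $\frac m2$ on $\Gamma_0(4)$} if $G/\Theta^m$ is invariant under that group. The action of $\Gamma_0(4)$ is generated by $\tau\mapsto\tau+1$ and $\tau\mapsto\frac{\tau}{4\tau+1}=W(W\tau-1)$. Therefore
\begin{equation}\label{eqn:criterion}
G(\tau+1)=G(\tau)\ \text{ and }\ G|W=-G\quad\Longrightarrow\quad G\text{ has weight $\tfrac12$ on }\Gamma_0(4).
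\end{equation}
The spaces of holomorphic forms of weights $\frac12$ and $\frac32$ are \cite[Chapter IV, \S1]{Ko}
\begin{equation}\label{eqn:dim}
M_{\frac12}(\Gamma_0(4))=\C\,\Theta,\qquad M_{\frac32}(\Gamma_0(4))=\C\,\Theta^3.
\end{equation}
The operator $\xi_\kappa G:=2iy^\kappa\,\overline{\partial G/\partial\bar\tau}$ takes weight $\kappa$ to weight $2-\kappa$, and the hyperbolic Laplacian of weight $\frac12$ is $\Delta_{\frac12}=-\xi_{\frac32}\xi_{\frac12}$ (see \cite{BF}). A \emph{harmonic weak Maass form} of weight $\frac12$ is a smooth function $G$ of that weight which satisfies $\Delta_{\frac12}G=0$ and grows at most linear exponentially at the cusps. Its shadow is $\xi_{\frac12}G$.

Our series is built from the leading terms of $\Theta$ at the points of $\Q\cup\{\infty\}$. For $r=d/c$ with $c\geq1$, put
$$g(r):=\frac1c\sum_{b\bmod c}e(rb^2),\qquad \rho_r(\tau):=\sqrt{-2i(\tau-r)}.$$
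Since $g(r)$ is the mean value of the periodic sequence $e(rb^2)$, the fraction $d/c$ need not be reduced. Let $g(\infty)=\rho_\infty:=1$, and in all cases let $\vartheta_r:=g(r)/\rho_r$.

\begin{lemma}\label{lem:cusp}
For all $r\in\Q\cup\{\infty\}$ we have $\vartheta_r|W=\vartheta_{Wr}$.
\end{lemma}

\begin{proof}
As $\tau\to r$ along a hyperbolic geodesic, $\rho_r(\tau)\Theta(\tau)\to g(r)$. This is clear for $r=\infty$. For $r=d/c$ and $\tau=r+z$, Poisson summation on each residue class modulo $c$ gives
$$\sqrt{-2iz}\;\Theta(r+z)=\frac1c\sum_{b\bmod c}e(rb^2)\sum_{m\in\Z}e\left(\frac{bm}{c}-\frac{m^2}{4c^2z}\right),$$
and only $m=0$ survives in the limit because $\im(-1/z)\to\infty$.

Comparing squares shows that $\sqrt{-2i\tau}\,\rho_r(W\tau)=C\rho_{Wr}(\tau)$ for a constant $C\neq0$. As $\Theta|W=\Theta$, it follows that $\rho_r(W\tau)\Theta(W\tau)=C\rho_{Wr}(\tau)\Theta(\tau)$. Letting $\tau\to Wr$ along a geodesic, we get $g(r)=Cg(Wr)$. Hence $\vartheta_r|W=g(r)/(C\rho_{Wr})=\vartheta_{Wr}$.
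\end{proof}

For $\re(s)>2$, and with $d/0:=\infty$, define
\begin{equation}\label{eqn:E}
E_s(\tau):=\sum_{(c,d)\in\Z^2\setminus\{(0,0)\}}\vartheta_{d/c}(\tau)\,\frac{y^{s/2}}{|c\tau-d|^s},
\qquad
F_s:=\frac{E_s|W-E_s}{(2^s-1)\zeta(s)}.
\end{equation}
The sum converges absolutely, since $|\vartheta_r(\tau)|\leq\max(1,(2y)^{-1/2})$. Because $W$ acts as an involution,
\begin{equation}\label{eqn:anti}
F_s|W=-F_s.
\end{equation}

The Fourier expansion of $F_s$ involves the numbers
$$N_n(c):=\#\{b\bmod c:\ b^2\equiv n\bmod c\}$$
and, for $\re(s)>2$, the Dirichlet series
\begin{equation}\label{eqn:A}
A_n(s):=\frac1{(2^s-1)\zeta(s)}\Bigg(2^s\sum_{c\geq1,\ 4\mid c}\frac{N_n(c)}{c^s}-\sum_{c\geq1}\frac{N_n(c)}{c^s}\Bigg).
\end{equation}
For fixed $y>0$ we also let
$$h_s(x):=\frac{y^{s/2}}{\sqrt{2y-2ix}\;(x^2+y^2)^{s/2}},\qquad I_n(y;s):=\int_\R h_s(x)e(-nx)\,dx.$$
The function $h_s$ and each of its derivatives are $O((1+|x|)^{-\re(s)-1/2})$, locally uniformly in $s$. So $I_n(y;s)$ is holomorphic for $\re(s)>\frac12$, and three integrations by parts give, locally uniformly in this half-plane,
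\begin{equation}\label{eqn:decay}
I_n(y;s)=O\left((1+|n|)^{-3}\right).
\end{equation}

\begin{theorem}\label{thm:fourier}
For $\re(s)>2$,
\begin{equation}\label{eqn:fourier}
F_s(\tau)=2y^{s/2}+2\sum_{n\in\Z}A_n(s)I_n(y;s)e(nx).
\end{equation}
At $s=1$ the integrals are
\begin{equation}\label{eqn:I}
I_n(y;1)=\sqrt\pi\,e^{-2\pi ny}\,\Gamma\left(\tfrac12;4\pi y\max(0,-n)\right).
\end{equation}
\end{theorem}

\begin{proof}
We have
$$W(d/c)=\frac{-c}{4d},\qquad \frac{\sqrt{\im W\tau}}{|cW\tau-d|}=\frac{2\sqrt y}{|4d\tau+c|}.$$
By Lemma \ref{lem:cusp}, the operator $W$ therefore sends the term of $E_s$ indexed by $(c,d)$ to $2^s$ times the term indexed by $(4d,-c)$. Thus $E_s|W$ is $2^s$ times the part of $E_s$ with $4\mid c$.

The terms of $E_s$ with $c=0$ add up to $2\zeta(s)y^{s/2}$, and $c$ and $-c$ contribute equally. By Poisson summation, the contribution of a fixed $c\geq1$ is
$$c^{-s}\sum_{d\in\Z}g(d/c)\,h_s(x-d/c)=c^{-s}\sum_{n\in\Z}I_n(y;s)e(nx)\sum_{d\bmod c}g(d/c)\,e(-nd/c).$$
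Here $d$ runs over \emph{all} residues, so the inner sum is
$$\frac1c\sum_{b\bmod c}\ \sum_{d\bmod c}e\left(\frac{d(b^2-n)}c\right)=N_n(c).$$
Summing over $c$ gives \eqref{eqn:fourier}. The sums over $c$ and $n$ may be exchanged by \eqref{eqn:decay} and the bound $N_n(c)\leq c$.

For $s=1$, Euler's gamma integral gives
$$h_1(x)=\frac{\sqrt{y/2}}{(y-ix)\sqrt{y+ix}}
=2\pi\sqrt y\int_0^\infty\!\!\int_0^\infty e^{-2\pi y(\alpha+\beta)}e((\alpha-\beta)x)\,\frac{d\alpha\,d\beta}{\sqrt\beta}.$$
The substitution $\alpha=\beta+\nu$ turns this into $\int_\R\phi(\nu)e(\nu x)\,d\nu$, where
$$\phi(\nu):=2\pi\sqrt y\,e^{-2\pi\nu y}\int_{\max(0,-\nu)}^\infty e^{-4\pi y\beta}\,\frac{d\beta}{\sqrt\beta}.$$
The function $\phi$ is continuous, and $0\leq\phi(\nu)\leq\pi e^{-2\pi|\nu|y}$. Fourier inversion yields $I_n(y;1)=\phi(n)$, which is \eqref{eqn:I}.
\end{proof}

The arithmetic that we need is contained in the next theorem. Its proof, in Section \ref{sec:L}, starts from the definition \eqref{eqn:A} and uses nothing else from this section.

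\begin{theorem}\label{thm:A}
Each $A_n(s)$ continues holomorphically to $\re(s)>\frac12$. In this half-plane $A_n(s)=O(1+|n|)$, locally uniformly in $s$. Moreover, $2\pi A_n(1)=a(n)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:A} and \eqref{eqn:decay}, for each $\tau$ the right side of \eqref{eqn:fourier} is holomorphic in $\re(s)>\frac12$. By \eqref{eqn:I}, its value at $s=1$ is $F_\Theta(\tau)$. The identity \eqref{eqn:anti} persists under analytic continuation, so $F_\Theta|W=-F_\Theta$. By \eqref{eqn:criterion}, $F_\Theta$ has weight $\frac12$ on $\Gamma_0(4)$.

The $a(n)$ are real and $O(1+|n|)$, and termwise differentiation gives
$$\xi_{\frac12}F_\Theta=1-2\sum_{n=1}^\infty\sqrt n\,a(-n)\,q^n.$$
This is holomorphic, so $\Delta_{\frac12}F_\Theta=0$. The two Fourier series show that $F_\Theta$ and $\xi_{\frac12}F_\Theta$ are $O(y^{1/2}+y^{-3})$ on all of $\HH$. Both therefore grow at most polynomially at every cusp. Hence $F_\Theta$ is a harmonic weak Maass form, and its shadow lies in $M_{\frac32}(\Gamma_0(4))$. The shadow has constant term $1$, so it equals $\Theta^3$ by \eqref{eqn:dim}.

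Finally, let $p$ be an odd prime. The operator $T(p^2)$ multiplies the term $2y^{1/2}$ by $1+\frac1p$ and replaces $a(n)$, for each $n\in\Z$, by
\begin{equation}\label{eqn:hecke}
a(p^2n)+\frac1p\left(\frac np\right)a(n)+\frac1p\,a(n/p^2),
\end{equation}
where the last term is omitted unless $p^2\mid n$ \cite[Proposition 7.1]{BFOR}. For $n=0$ this is $(1+\frac1p)a(0)$. Otherwise write $n=p^{2v}n_0$ with $p^2\nmid n_0$, and let $\psi=\psi_n$, so that $\psi(p)=\big(\frac{n_0}p\big)$. By \eqref{eqn:a} we have $a(p^{2v}n_0)=\lambda_va(n_0)$, where
$$\lambda_v:=p^{-v}T_1^\psi(p^v)=1+(1-\psi(p))\sum_{j=1}^vp^{-j}.$$
This includes the squares, for which $\lambda_v=1$. Now
$$\lambda_1+\frac{\psi(p)}p=1+\frac1p,\qquad \lambda_{v+1}-\lambda_v=\frac{\lambda_v-\lambda_{v-1}}p\quad(v\geq1).$$
These identities say that \eqref{eqn:hecke} equals $(1+\frac1p)a(n)$ for $v=0$ and for $v\geq1$, respectively.
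\end{proof}

\begin{remark}
The prime dividing the level must be left out of the Hecke statement, as it is in \cite{BSS}. Indeed, \eqref{eqn:a} gives $F_\Theta|U(4)=\frac12F_\Theta-\frac{3\log2}{\pi}\Theta$.
\end{remark}

\section{Relation to $L$-series}\label{sec:L}

We now prove Theorem \ref{thm:A}. Suppose at first that $\re(s)>2$. For a prime $p$ write
$$t:=p^{-s},\qquad u:=p^{1-2s},\qquad P_p(n):=\sum_{j\geq0}N_n(p^j)\,t^j.$$
The function $N_n$ is multiplicative and $N_n(2)=1$. The condition $4\mid c$ in \eqref{eqn:A} thus replaces the Euler factor $P_2(n)$ by $P_2(n)-1-2^{-s}$, and so
\begin{equation}\label{eqn:euler}
A_n(s)=\frac1{\zeta(s)}\left(P_2(n)-\frac{1+2^{-s}}{1-2^{-s}}\right)\prod_{p>2}P_p(n).
\end{equation}
A square root of $p^2n$ modulo a positive power of $p$ is divisible by $p$. Hence $N_{p^2n}(p)=1$ and $N_{p^2n}(p^{j+2})=pN_n(p^j)$ for $j\geq0$. That is, for all $p$ and all $n\in\Z$,
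\begin{equation}\label{eqn:rec}
P_p(p^2n)=1+t+uP_p(n).
\end{equation}

\subsection{Computation of $A_n(s)$ for $n\neq0$}
We use the notation \eqref{eqn:Df} and write $\psi=\psi_n$.

\begin{lemma}\label{lem:local}
If $p^v$ is the exact power of $p$ dividing $f$, then
$$P_p(n)=\frac{1+t}{1-\psi(p)t}\,\ell_p(s),\qquad\text{where}\quad \ell_p(s):=u^v+(1-\psi(p)t)\sum_{j=0}^{v-1}u^j.$$
\end{lemma}

\begin{proof}
Replacing $n$ by $p^2n$ preserves $\psi$ and raises $v$ by one, so the right side also satisfies \eqref{eqn:rec}. We may therefore assume that $p^2\nmid n$. There are three cases.
\begin{itemize}
\item If $p\mid n$, or if $p=2$ and $n\equiv3\pmod4$, then $v=\psi(p)=0$. There is one root modulo $p$ and none modulo $p^2$, so $P_p(n)=1+t$.
\item If $p\nmid2n$, then $v=0$, $\psi(p)=\pm1$, and $N_n(p^j)=1+\psi(p)$ for $j\geq1$. So $P_p(n)=\frac{1+t}{1-\psi(p)t}$.
\item If $p=2$ and $n\equiv1\pmod4$, then $v=1$, and $\psi(2)$ is $1$ or $-1$ according as $n\equiv1$ or $5\pmod 8$. Here $N_n(4)=2$ and $N_n(2^j)=2(1+\psi(2))$ for $j\geq3$. So $P_2(n)=1+t+u\,\frac{1+t}{1-\psi(2)t}$.\qedhere
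\end{itemize}
\end{proof}

Since $\prod_p(1+p^{-s})=\zeta(s)/\zeta(2s)$, equation \eqref{eqn:euler} becomes
\begin{equation}\label{eqn:closed}
A_n(s)=\frac{L(s,\psi)B(s)}{\zeta(2s)}\prod_{p\mid w}\ell_p(s),\qquad B(s):=\ell_2(s)-\frac{1-\psi(2)2^{-s}}{1-2^{-s}}.
\end{equation}
Now let $s$ range over a compact subset of $\re(s)>\frac12$. Then $|t|,|u|<1$, so $|\ell_p(s)|\leq2v+1$, which is at most $p^v$ for odd $p$. Also
$$\ell_p(1)=1+(1-\psi(p))\sum_{j=1}^vp^{-j}=p^{-v}T_1^\psi(p^v).$$
The product in \eqref{eqn:closed} is thus bounded by $w$, and at $s=1$ it equals $T_1^\psi(w)/w$. The factor $1/\zeta(2s)$ is holomorphic, and $2\pi/\zeta(2)=12/\pi$. It remains to examine $L(s,\psi)B(s)$.

If $n$ is not a square, then $\psi$ is a nonprincipal character modulo $|D|$. By partial summation, $L(s,\psi)$ is holomorphic and $O(|D|)$. The factor $B(s)$ is holomorphic and $O(2^k)$, and
$$B(1)=1+(1-\psi(2))(1-2^{-k})-(2-\psi(2))=-2^{-k}(1-\psi(2)).$$

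If $n$ is a square, then $\psi=1$ and $T_1^\psi(w)=w$. With $t$ and $u$ taken at $p=2$, we have $B(s)=\ell_2(s)-1=(u-t)\sum_{j=0}^{k-1}u^j$. Hence
$$L(s,\psi)B(s)=-(1-2^{1-s})\zeta(s)\cdot2^{-s}\sum_{j=0}^{k-1}2^{j(1-2s)}.$$
The function $(1-2^{1-s})\zeta(s)$ is entire and equals $\log2$ at $s=1$. So $L(s,\psi)B(s)$ is holomorphic and $O(2^k)$, with value $-(1-2^{-k})\log2$ at $s=1$.

In both cases $A_n(s)$ is holomorphic, $A_n(s)=O(|D|f)=O(|n|)$, and $2\pi A_n(1)=a(n)$.

\subsection{Computation of $A_0(s)$}
Taking $n=0$ in \eqref{eqn:rec} gives $P_p(0)=(1+t)/(1-u)$. By \eqref{eqn:euler},
$$A_0(s)=\frac{\zeta(2s-1)}{\zeta(2s)}\left(1-\frac{1-2^{1-2s}}{1-2^{-s}}\right)=-\frac{(1-2^{1-s})\,\zeta(2s-1)}{(2^s-1)\,\zeta(2s)}.$$
The numerator on the right is entire and equals $\frac12\log2$ at $s=1$. So $A_0(s)$ is holomorphic for $\re(s)>\frac12$, and $2\pi A_0(1)=a(0)$. This completes the proof of Theorem \ref{thm:A}, and with it the proof of Theorem \ref{thm:main}.\qed

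\section{Relationship to other works}\label{sec:other}

The proof in \cite{RW} starts from the explicit theta multiplier and an expansion in Whittaker functions. It identifies the shadow by Bateman's exact formula for sums of three squares \cite{Ba}. It finds the coefficients from Zagier's evaluation of a Dirichlet series of Gauss sums (see \cite{HZ}), with a separate character sum calculation for $n=0$. Its Hecke argument uses the eigenform property of $\Theta^3$ and the Serre--Stark theorem. Of these inputs, only the elementary special case \eqref{eqn:dim} in weight $\frac12$ appears above, and only in a remark. The proof itself needs \eqref{eqn:dim} in weight $\frac32$. The formula $-2\sqrt n\,a(-n)$ for the number of representations of $n\geq1$ by three squares comes out as a consequence.

Another route, pointed out in \cite{RW}, passes through the form of Duke, Imamo\=glu, and T\'oth \cite{DIT} that $\xi_{\frac12}$ maps to a multiple of Zagier's Eisenstein series. That form is the constant term of an Eisenstein series at a pole, and it is not harmonic. Its expansion at square indices involves derivatives of Whittaker functions in the spectral parameter; see Ahlgren, Andersen, and Samart \cite{AAS} and Beckwith and Mono \cite{BM}.

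Like all of these works, we use Hecke's method of continuing an Eisenstein series through its Fourier expansion. The cancellation of the pole of $\zeta(s)$ by $1-2^{1-s}$ already occurs in \cite{RW}. Summing the leading terms of a theta function over the rationals goes back to Hardy's work on sums of squares \cite{Ha}. Lemma \ref{lem:cusp} is the Landsberg--Schaar relation, with its classical proof. Counts of solutions of quadratic congruences appear as coefficients of Eisenstein series in the work of Siegel, and for the Weil representation in that of Bruinier and Kuss \cite{BK} and Williams \cite{Wi}. They also define Shintani's double zeta-functions \cite{Sh}, which Diamantis and Goldfeld \cite{DG} relate to Eisenstein series of weight $\frac12$. The Euler product in Lemma \ref{lem:local} is classical as well; compare \cite{Za}.

The simplification comes from the two choices made in \eqref{eqn:E}. Summing over all lattice points, rather than over cosets, lets orthogonality replace the evaluation of Gauss sums. Taking $E_s|W-E_s$ makes the transformation law automatic, and it changes only the Euler factor at $2$.

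\end{document}
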